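# Expressiveness of Tandem Repeat Slippage and the Free Burnside Semigroups $x^2=x^{2+m}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call two strings equivalent if one can be turned into the other by repeatedly adding or removing $m$ copies of the unit of a tandem repeat, always keeping at least two copies. The equivalence classes are the elements of the free Burnside semigroup satisfying $x^2=x^{2+m}$. Brzozowski's conjecture, as extended by McCammond, states that the classes of $x^n=x^{n+m}$ are regular languages for $n\ge2$. It is true for $n\ge3$. For $n=2$, the known counterexamples need an infinite Burnside group of exponent $m$. We show that the conjecture fails for $n=2$ and *every* $m\ge2$, including $m=2,3,4,6$, where all finitely generated Burnside groups are finite. One binary string of length 115 is a counterexample for all these $m$. Infinitely many $\mathcal J$-classes lie above its class, and the associated maximal subgroup is not finitely generated. The proof shows that this string expresses encodings of arbitrarily long square-free sequences, and that these encodings remain inequivalent. The case $m=1$ is not settled here.

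**Index Terms:** Expressiveness, tandem repeats, free Burnside semigroup, regular language, square-free sequences.

## I. Introduction

A tandem repeat can gain or lose copies of its unit through slippage. Fix an integer $m$, and call the replacement of a substring $t^2$ by $t^{2+m}$, or the reverse replacement, a *slip*. We write $x\sim y$ if $x$ and $y$ are connected by slips, and $[y]$ for the class of $y$. Under concatenation, the classes form the free Burnside semigroup satisfying $x^2=x^{2+m}$. We ask whether every class is accepted by a finite automaton.

Our approach is through *expressiveness*, which Jain, Farnoud and Bruck [1] studied for tandem duplication. One considers which strings occur as substrings of the strings generated from a seed. Two examples show how this works for slips.

**Example 1.** The class of $aabb$ is $\{a^{2+im}b^{2+jm}: i,j\ge0\}$, which is regular. The length of each run is fixed modulo $m$. Nevertheless, every $a^ib^j$ occurs as a substring. □

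**Example 2.** The string $b^2a^3b^3a^2$ has no repeat involving both letters. After its outer runs are lengthened, it contains $(b^3a^3)^2$, and further slips produce every power of $b^3a^3$. Inner runs thus remember a residue modulo $m$, while outer runs can imitate any residue. □

We amplify the effect in Example 2 through three successive encodings and obtain the following result.

**Main result.** *There is a binary string $h$ of length 115 such that, for every $m\ge2$:*

1. *infinitely many $\mathcal J$-classes lie above $[h]$ (Corollary 9);*
2. *the language $[h]$ is not regular (Theorem 3);*
3. *the $\mathcal J$-class of $[h]$ contains a maximal subgroup that is not finitely generated (Corollary 11).*

Slips introduce no new letters, so the result holds over every alphabet of size at least 2. Table I shows the resulting picture.

| $n$ | $m$ | All classes regular? | Reason |
|---|---|---|---|
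| $\ge3$ | arbitrary | Yes | [3]–[6] |
| $2$ | exponent of an infinite Burnside group of rank $2m-1$ | No | [7] |
| $2$ | every $m\ge2$ | No | Theorem 3 |
| $2$ | $1$ | Open | |

*Table I. Regularity of the classes of $x^n=x^{n+m}$ over at least two letters.*

*Related Work.* Brzozowski [2] posed the regularity question for $m=1$, and McCammond [4] extended it to all $m$. Positive answers for decreasing values of $n$ are due to de Luca and Varricchio [3], McCammond [4], do Lago [5] and Guba [6], who reached $n\ge3$. In that range, every element has finitely many divisors. See [8] for a survey, and [9] for partial results on $x^2=x^3$.

The closest work is by do Lago [7]. He proved that the maximal subgroups of these semigroups are free Burnside groups of exponent $m$, and for $n=2$, $m\ge2$ he found such subgroups of rank $2m-1$. This gives non-regular classes when these groups are infinite, for example for odd $m\ge665$ [10]. An improvement of that bound to 377 has recently been announced [11]. His argument cannot apply to $m=2,3,4,6$, and for values such as $m=5$ it depends on open cases of the Burnside problem. To our knowledge, regularity was open for all these values. Our proof does not use Burnside groups.

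We take three ideas from [1]: building all substrings by induction on their length, examining the new substrings that a duplication creates across its boundary, and using Thue's square-free sequences [12] as strings that cannot be simplified. Ehrenfeucht and Rozenberg [13] had earlier used square-free substrings to prove non-regularity for unrestricted duplication. Lemma 3 is the standard stability property of periodic semigroups.

Section II gives the notation and two general lemmas. Section III constructs $h$ and an invariant that separates the strings it expresses. Section IV proves non-regularity, and Section V concludes.

## II. Preliminaries

Throughout, $m\ge2$, and slips act on strings over $\{a,b\}$. We say that $y$ *expresses* $x$, written $x\preceq y$, if $x$ is a substring of a string in $[y]$. This relation is transitive. In semigroup terms, it says that $[x]$ is $\mathcal J$-above $[y]$. We write $z^\infty$ for the two-sided periodic sequence with period $z$, and $z^\infty\preceq y$ if $y$ expresses all its finite substrings.

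**Lemma 3.** *If $sq\preceq s$, then $sq$ is a prefix of a string in $[s]$, and hence $psq\preceq ps$ for every $p$. Symmetrically, if $ps\preceq s$, then $psq\preceq sq$ for every $q$.*

*Proof.* Let $s\sim xsqy$. Iterating gives $s\sim x^is(qy)^i$ for all $i$. Therefore
$$s\sim x^{2+m}s(qy)^{2+m}\sim x^2s(qy)^2(qy)^m\sim s(qy)^m.\qquad∎$$

To follow a slip through an encoding, we need a more general operation. Let $\pi$ be a two-sided sequence with period $n$ over any alphabet, and let $0\le d<2n$. Put
$$s=\pi[0,2n-d),\qquad s^+=\pi[0,(2+m)n-d).$$
Then $s^+$ begins and ends with $s$. We say that $psq$ and $ps^+q$ *differ by an $(n,d)$-move* with *pattern* $\pi$, *core* $s$ and *hole* $\pi[-d,0)$. The core is a substring of both strings. If $d\le n$, then $s=wzw$ and $\pi=(wz)^\infty$, where $z$ is the hole. A slip is an $(n,0)$-move.

A set of *markers* is a set of nonempty strings, none of which is a proper substring of another. Let $M(y)$ list the occurrences of markers in $y$ from left to right. If $x$ is a substring of $y$, then $M(x)$ is a substring of $M(y)$. Deleting an end letter of $y$ deletes at most one term of $M(y)$, at the same end. An occurrence in $\pi$ *touches the hole* if it lies neither in $\pi(-\infty,-d)$ nor in $\pi[0,\infty)$.

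**Lemma 4.** *Let $y$ and $y'$ differ by an $(n,d)$-move. Suppose that the pattern has $k\ge1$ marker occurrences per period, and that exactly $j<2k$ occurrences touch the hole. Then $M(y)$ and $M(y')$ differ by a $(k,j)$-move whose hole consists of these $j$ markers.*

*Proof.* Left ends and right ends order the occurrences in the same way. Number the occurrences in $\pi$ so that occurrence $0$ is the first one in $\pi[0,\infty)$. Those touching the hole are then $-j,\dots,-1$. By periodicity, $s$ contains exactly the occurrences $0,\dots,2k-j-1$, and $s^+$ contains exactly $0,\dots,(2+m)k-j-1$.

Since $s$ contains a marker, every occurrence that starts in $p$ lies in the prefix $ps$. Likewise, every occurrence that ends in $q$ lies in the suffix $sq$. These occurrences are the same in $y$ and $y'$. ∎

The conclusion remains true when each marker is replaced by a label depending only on that marker.

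We will encode walks on the oriented cycle $C_\ell$, for $\ell\in\{3,4\}$. The edge from vertex $c$ to the next vertex has *color* $c$. A walk is a string of steps, each of which is forward ($F$) or backward ($B$). We omit the vertices when the context determines them. Steps may carry *weights* in an abelian group of exponent dividing $m$. A walk is *tame* if it stays on $C_\ell$ and has no two consecutive backward steps.

A *segment* of a tame walk $W$ is a maximal sequence of consecutive steps on one edge. A segment with a step on each side has the form $F(BF)^r$. Its label consists of its color, the residue of $r$ modulo $m$, and the total weight of its backward steps. The label is *zero* if $r\equiv0\pmod m$. Let $\operatorname{Seg}(W)$ be the string of these labels.

Finally, let $\tau_1\tau_2\cdots$ be an infinite square-free ternary sequence [12], and put $\theta_i=(\tau_i,\tau_{i+1})$. The sequence $\theta$ uses at most six letters and has the following property.

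**(T)** *Adjacent letters of $\theta$ differ, and for $k\ge2$ no substring of length $2k-1$ has period $k$.*

Indeed, such a substring would give a square of period $k$ in $\tau$.

## III. Expressiveness and Invariants

We first show that $h$ expresses a large family of strings. We then show that infinitely many of them are inequivalent.

### A. Expressiveness

We define three codes, each built on the previous one.

*The code $\varphi$ for walks on $C_4$.* The vertices $0,1,2,3$ stand for the runs $a^2,b^2,a^3,b^3$. To form $\varphi(W)$, concatenate the runs of the vertices visited by $W$, and at each end add two copies of the other letter.

*The code $\psi$ for colored strings over $\{0,1\}$.* The positions of a *colored* string carry consecutive colors in $\mathbb Z_4$. Given $x$, replace each $0$ by $F$ and each $1$ by $FBF$, on the edge of the corresponding color. This gives a walk $x'$ on $C_4$. Put $\psi(x)=\varphi(Fx'F)$.

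*The code $\chi$ for walks on $C_3$.* Name the vertices $1,2,3$, and let $i^+$ be the successor of $i$, so that $3^+=1$. The vertices stand for the colored strings
$$\mu_1=11\ (\text{colors }1,2),\qquad \mu_2=11\ (\text{colors }2,3),\qquad \mu_3=101\ (\text{colors }3,0,1).$$
Thus the two 1s of $\mu_i$ have colors $i$ and $i^+$. A forward step stands for $000$, whose colors fit between $\mu_i$ and $\mu_{i^+}$.

Call a colored string *sparse* if it begins and ends with $000$ and any two 1s in it are separated by at least three 0s. Backward steps come in eight kinds $B_\alpha$, indexed by $\alpha\subseteq\{1,2,3\}$. The step $B_\alpha$ from $i^+$ to $i$ stands for a fixed sparse string whose colors fit between $\mu_{i^+}$ and $\mu_i$. We choose it to have one 1 of each color in $\alpha$ and no other 1s.

To form $\chi(W)$, concatenate the strings of the vertices and steps of $W$ in order, add $000$ at each end, and apply $\psi$.

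In each code, the added margins agree with every possible continuation. Hence substrings are encoded by substrings. Moreover, for nonempty $s$, the code of $psq$ is obtained by overlapping the codes of $ps$ and $sq$ along the code of $s$. We may therefore use $\preceq$ and Lemma 3 directly on encoded objects.

**Lemma 5.** *The following hold for walks on $C_4$ encoded by $\varphi$, and for walks on $C_3$ encoded by $\chi$.*

*(i) $FBF\preceq F$, for each kind of backward step.*

*(ii) If $wF^3$ is a closed walk, where $w$ may be empty, then $(wF^3)^\infty\preceq wF^3w$.*

*Proof.* We go through the three codes in order.

*Part 1: the code $\varphi$.* A margin $aa$ or $bb$ expresses arbitrarily long runs. If a step $F$ joins the runs $P$ and $Q$, then lengthening the margins shows that $\varphi(F)$ expresses $QPQP$. It therefore expresses $(PQ)^\infty$, which gives (i).

For (ii), let $X$ be the concatenation of the runs visited by $w$, and let $P,Q$ be the runs at the two inner vertices of $F^3$. Lengthening the margins shows that $\varphi(wF^3w)$ expresses $(QXP)^2$, and hence $(QXP)^\infty$.

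*Part 2: the code $\psi$.* We prove two rules.

**(S1)** A sparse string is expressed by its first three letters, and also by its last three.

**(S2)** If $4$ divides $|w|+5$, then $(w\,10001)^\infty\preceq w\,10001\,w$.

We have $\psi(000)=\varphi(F^5)$. Part 1(ii) with $w=F$ gives $0^\infty\preceq000$. Applying Part 1(i) and Lemma 3 at both ends of $F^5$ gives $FBF\cdot F^3\cdot FBF\preceq F^5$. Part 1(ii) then gives $(1000)^\infty\preceq000$. By Lemma 3, we can thus append $0$ or $1000$ to any string ending in $000$, and we can do the same in mirror image on the left. This proves (S1).

For (S2), apply Part 1(i) to the two margin steps of $\psi(w\,10001\,w)$. The result is the walk $uF^3u$ with $u=FBF\,w'\,FBF$, to which Part 1(ii) applies.

*Part 3: the code $\chi$.* Write $\mu_i=\lambda_i1=1\rho_i$. Each of $\lambda_i$ and $\rho_i$ contains a single 1.

For (i), the step $F$ from $i$ is encoded by the colored string $000\,\mu_i\,000\,\mu_{i^+}\,000$. Let $D$ be the sparse string of the backward step, and put $z=\rho_{i^+}D\lambda_i$. By (S1) and Lemma 3, we can extend the left margin to $\rho_{i^+}D$ and the right margin to $D\lambda_i$. This gives $z\,10001\,z$. By (S2), that string expresses $(\mu_i\,000\,\mu_{i^+}D)^\infty$, which encodes $(FB)^\infty$.

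For (ii), the walk $wF^3w$ is encoded by
$$000\,x\,000\,\mu_i\,000\,\mu_{i^+}\,000\,x\,000,$$
where $x$ encodes $w$ without margins and $i,i^+$ are the inner vertices of $F^3$. By (S1), this extends to $z\,10001\,z$ with $z=\rho_{i^+}000\,x\,000\,\lambda_i$. Now (S2) gives the claim. ∎

Our seed is one turn around the triangle, starting at vertex 1:
$$h=\chi(F^3)=\psi(000\,11\,000\,11\,000\,101\,000\,11\,000),$$
where the first position has color 2. It has length 115 and does not depend on $m$.

**Theorem 1.** *Let $u=S_1\cdots S_k$ be a walk on $C_3$, where $k\ge1$ and each $S_i$ is $F$ or $FB_\alpha F$. Then $\chi(FF\,u\,FF)\preceq h$.*

*Proof.* We omit $\chi$ from the notation. By Lemma 5(ii) with $w$ empty, $F^\infty\preceq F^3$. In particular, $F^3$ expresses $h$, whatever its starting vertex.

We use induction on $k$. Choose $r\in\{1,2,3\}$ such that $3$ divides $k+r$. We first show that
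$$F\,S_2\cdots S_k\;F^r\;S_1\cdots S_{k-1}\,F\preceq h.\tag{1}$$
For $k=1$, the left side is $F^4$. For $k\ge2$, the induction hypothesis and Lemma 3 give $FS_2\cdots S_kF^rF\preceq h$, and this walk ends with $F^3$. The induction hypothesis also gives $FFS_1\cdots S_{k-1}F\preceq h\preceq F^3$, and this walk begins with $F^3$. Joining the two walks along $F^3$ by Lemma 3 proves (1).

By Lemma 5(i) and Lemma 3, the first step in (1) can be extended to $S_1$ and the last step to $S_k$. Hence $uF^ru\preceq h$.

Define $w$ by $u=w$ if $r=3$, by $u=wF$ if $r=2$, and by $u=FwF$ if $r=1$. In each case $uF^ru$ contains $wF^3w$, and $wF^3$ is a rotation of the closed walk $uF^r$. Lemma 5(ii) gives $(uF^r)^\infty\preceq h$. This sequence contains $FF\,u\,FF$. ∎

### B. Invariants

We now decode in the opposite direction and follow an arbitrary slip through each level.

For a string $y$ over $\{a,b\}$, take as markers the strings $ba^ib^ja$ and $ab^ia^jb$ with $i,j\ge1$. Label a run by its letter and its length modulo $m$. Read a marker as a step from the label of its first inner run to the label of its second. This gives a walk $\operatorname{Run}(y)$, with trivial weights. Since $m\ge2$, the runs $a^2,b^2,a^3,b^3$ have distinct labels, which we identify with the vertices of $C_4$. Then $\operatorname{Run}(\varphi(W))=W$.

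A *walk move* is an $(n,d)$-move with $n\ge2$ and $d\le3$ whose pattern is a walk.

**Lemma 6.** *If $y$ and $y'$ differ by a slip, then $\operatorname{Run}(y)$ and $\operatorname{Run}(y')$ are equal or differ by a walk move.*

*Proof.* If the repeated unit uses only one letter, then one run changes length by a multiple of $m$, and the walks are equal. Otherwise the pattern has at least two markers per period. Among four consecutive markers, the first and the fourth share at most one letter, so they cannot both touch an empty hole. Lemma 4 therefore applies with $j\le3$. ∎

**Lemma 7.** *Let $W$ and $W'$ differ by a walk move, and suppose that one of them is tame on $C_\ell$. Then both are tame. Moreover, $\operatorname{Seg}(W)$ and $\operatorname{Seg}(W')$ are equal or differ by a $(k,j)$-move such that*

$(*)$ *$\ell$ divides $k$, $j\le5$, and if $j\ge4$, all letters of the hole except possibly the first and last are zero.*

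*Proof.* Let the walk move have parameters $(n,d)$. Its core is tame, and we claim that its pattern is tame too.

- If $n=2$, the pattern goes back and forth along an edge used by the core.
- If $n=3$, the core contains a closed walk of length 3. This must be a forward turn around $C_3$.
- If $n\ge4$, then $2n-3\ge n+1$, so every two consecutive steps of the pattern occur in the core.

Any two consecutive steps of $W$ or $W'$ lie in $ps$, $s^+$ or $sq$. Hence both walks are tame.

If the pattern stays on one edge, the move inserts $m$ copies of a period into one segment. No label changes.

Otherwise, take as markers the segments together with one step on each side. Their number $k$ per period is a positive multiple of $\ell$. Suppose that $j\ge3$ markers touch the hole. The first of them ends at the first step of the next segment, and the last begins at the last step of the previous segment. So the hole contains all $j-2$ segments in between. Their lengths are odd and sum to at most 3. Hence $j\le5$, and if $j\ge4$, each of these segments is a single step and has a zero label. Lemma 4 completes the proof. ∎

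Next consider colored strings, in which each letter is zero or nonzero. A *link* is a substring of length 2, 3 or 4 whose two end letters are nonzero. A link from color $i$ to color $i^+$ is *forward*, and a link from $i^+$ to $i$ is *backward*. Both have *type* $i$. A colored string is *admissible* if the following hold.

**(a)** Every substring of length at most 4 has at most two nonzero letters, and no link has an end of color 0.

**(b)** If a backward link has its ends at positions $r<r'$, then the letters at positions $r'-4$ and $r+4$ are nonzero, whenever those positions exist.

Both conditions forbid certain substrings of length at most 5, and each forbidden substring contains a link.

A *transition* in an admissible string is a substring that begins with a link, ends with a link of another type, and contains no further link. Read it as a step on $C_3$ from the first type to the second. Its weight is the vector that counts its nonzero letters of each color modulo $m$. The transitions of $x$ form a walk $\operatorname{Lk}(x)$.

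**Lemma 8.** *Let the colored strings $x$ and $x'$ differ by a $(k,j)$-move satisfying $(*)$ with $\ell=4$. If one of them is admissible, then both are, and $\operatorname{Lk}(x)$ and $\operatorname{Lk}(x')$ are equal or differ by a walk move.*

*Proof.* We write $0$ for a zero letter. The core $s$ is admissible. We first show that the pattern $\pi$ is admissible, in four cases.

1. Let $k\ge12$, or let $k=8$ and $j\le4$. Then $|s|\ge k+4$, so $s$ contains every substring of $\pi$ of length 5.

2. Let $k=8$ and $j=5$. Then $s=w\,c000c'\,w$, where $|w|=3$ and $c,c'$ are letters. The only substring of $\pi$ of length at most 5 that may be missing from $s$ is $c'wc$. It can violate (b) only if a backward link runs from $c'$ into $w$, or from $w$ to $c$. Such a link occurs in $s$ next to $000$, where it would violate (b) already.

3. Let $k=4$ and $j\le4$. Then $s$ contains a full period, which gives (a). Condition (b) follows from period 4.

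4. Let $k=4$ and $j=5$. Then $s=000$ and $\pi=(000c)^\infty$ for some letter $c$. This pattern has no links.

A substring of $x$ or $x'$ of length at most 5 lies in $ps$, $s^+$ or $sq$, except for a substring $c000c'$ in case 4, which has no link. Hence both strings are admissible.

We now compare their transitions.

Suppose that $\pi$ has no links. Since $|s|\ge3$, every link of $x$ or $x'$ lies in $ps$ or $sq$, so the links of the two strings correspond. At most one transition changes, by having $s$ replaced with $s^+$. Its weight is unchanged.

Suppose that $\pi$ has links, all of one type. Cases 1–3 show that $s$ contains one of them. Every transition of $x$ or $x'$ then lies in $ps$ or $sq$, so the walks are equal.

Otherwise $\pi$ has at least two transitions per period. Two consecutive links that share a letter have the same type. Indeed, two forward links would violate (a). Two backward links would span at least six positions and violate (b). A forward and a backward link that share a letter use the same pair of colors.

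It follows that the two links of a transition are disjoint. They are separated by a gap of at least three letters, since otherwise there would be a further link between them. If four consecutive transitions touched the hole, the hole would contain the gaps of the second and the third. It would then have at least six letters, contrary to $j\le5$. So at most three transitions touch the hole, and Lemma 4 gives a walk move. ∎

For $y$ over $\{a,b\}$, form in turn
$$W_1=\operatorname{Run}(y),\qquad x_1=\operatorname{Seg}(W_1),\qquad W_2=\operatorname{Lk}(x_1),\qquad x_2=\operatorname{Seg}(W_2),$$
as far as these are defined. For $y=\chi(W)$ we recover $W_2=W$. On a given edge, the weight of $B_\alpha$ is a constant vector plus the indicator vector of $\alpha$. So the eight segments $FB_\alpha F$ of color 1 have distinct nonzero labels. We identify six of these labels with the letters of $\theta$.

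The *signature* $\operatorname{sig}(y)$ is obtained by keeping the letters of color 1 in $x_2$ and then replacing each run of equal letters by one letter. We call $y$ *frozen* if

- $W_1$ and $W_2$ are tame,
- $x_1$ is admissible,
- $x_2$ has no zero letter, and
- $\operatorname{sig}(y)$ is a substring of $\theta$.

A substring of a frozen string is frozen, and its signature is a substring of the original signature. The seed $h$ is not frozen, because $\operatorname{Seg}(F^3)$ is a zero letter.

**Theorem 2.** *If $y$ is frozen and $y'\sim y$, then $y'$ is frozen and has the same signature. Consequently, if $x\preceq y$, then $x$ is frozen and $\operatorname{sig}(x)$ is a substring of $\operatorname{sig}(y)$.*

*Proof.* It suffices to treat one slip. Apply Lemmas 6, 7, 8 and then Lemma 7 again. The derived strings of $y'$ are defined and satisfy the first two conditions above. Either $x_2'=x_2$ and we are done, or these two strings differ by a $(k,j)$-move satisfying $(*)$ with $\ell=3$.

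The core of this move has no zero letter. If $j\ge4$, then position $-3$ of the pattern is zero. So is position $k-3$, which lies in the core, a contradiction. Hence $j\le3$. The core therefore contains a full period, and $x_2'$ has no zero letter.

The hole contains at most one letter of color 1. By Lemma 4, the two strings of letters of color 1 differ by a move whose hole has length at most 1. If the pattern of that move is constant, the signatures are equal.

If it is not constant, take as markers the pairs of adjacent unequal letters. There are $k'\ge2$ of them per period, and at most two touch the hole. The core then contains at least $2k'-2$ consecutive markers, with period $k'$. So $\operatorname{sig}(y)$ has a substring of length $2k'-1$ and period $k'$, contrary to (T). ∎

For a nonempty substring $\sigma$ of $\theta$, let $u_\sigma$ be the following walk from vertex 1. For each letter of $\sigma$ in turn, it takes three segments $FB_\alpha F$, where $\alpha$ corresponds to that letter. The string $f_\sigma=\chi(Fu_\sigma F)$ is frozen and has signature $\sigma$.

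**Corollary 9.** *The strings $f_\sigma$ lie in pairwise distinct $\mathcal J$-classes, all of which are above $[h]$.*

*Proof.* Theorem 1 gives $f_\sigma\preceq h$. If $f_\sigma\preceq f_{\sigma'}$ and $f_{\sigma'}\preceq f_\sigma$, then Theorem 2 gives $\sigma=\sigma'$. ∎

## IV. Regular Languages for Slippage Classes

A regular class could still have infinitely many divisors, so we need one more invariant. It applies to all strings, whether frozen or not.

Let $U_\sigma$ be the set of frozen strings with signature $\sigma$ whose signature changes when either end letter is deleted. No member of $U_\sigma$ is a proper substring of another. Let $N_\sigma(y)$ be the number of occurrences of members of $U_\sigma$ in $y$.

**Lemma 10.** *If $y\sim y'$, then $N_\sigma(y)\equiv N_\sigma(y')\pmod m$.*

*Proof.* Let $y=pt^2q$, $y'=pt^{2+m}q$ and $n=|t|$.

No $g\in U_\sigma$ ends with a string of length $2n+1$ and period $n$. Otherwise $g$ without its last letter would end in a square, and a slip on that square would express $g$. By Theorem 2, deleting the last letter would then leave the signature unchanged. In the same way, no $g\in U_\sigma$ begins with such a string.

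There are three kinds of occurrences to compare.

1. Occurrences that start in $p$ and end in $q$ correspond one to one. This follows from Theorem 2, applied to the occurrence and to the two strings obtained by deleting one of its end letters.

2. An occurrence that starts in $p$ and does not end in $q$ lies in the common prefix $pt^2$, by the observation above. Symmetrically, one that ends in $q$ and does not start in $p$ lies in the common suffix $t^2q$.

3. An occurrence inside the power of $t$ has length at most $2n$. For each such length, $t^{2+m}$ offers $mn$ more consecutive starting positions than $t^2$. By periodicity, these contribute a multiple of $m$ occurrences. ∎

**Theorem 3.** *For every $m\ge2$, the class $[h]$ is not a regular language.*

*Proof.* Suppose that a finite automaton with $K$ states accepts $[h]$. Choose $\sigma$ with $|\sigma|>\max\{2K,|h|\}$. A string is at least as long as its signature, so $N_\sigma(h)=0$.

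Let $g\in U_\sigma$ be a shortest substring of $f_\sigma$ with signature $\sigma$. Since $g\preceq h$, some string $pgq$ lies in $[h]$. By removing cycles from the paths that read $p$ and $q$, we may assume that $|p|,|q|<K$.

Lemma 10 gives $N_\sigma(pgq)\equiv0\pmod m$. As $m\ge2$, the string $pgq$ contains a second occurrence $g'$ of a member of $U_\sigma$. Neither occurrence contains the other. By symmetry, assume that $g'$ starts and ends later than $g$.

Let $o$ be their overlap. It is obtained from $g'$ by deleting fewer than $K$ final letters. Hence $\operatorname{sig}(o)$ is a prefix of $\sigma$ of length greater than $|\sigma|-K$. But $o$ is also a proper suffix of $g$, so $\operatorname{sig}(o)$ is a proper suffix of $\sigma$. Thus $\sigma$ has a period smaller than $K$. Since $|\sigma|>2K$, this contradicts (T). ∎

The same count gives information about subgroups. Let $\mathcal B$ be the free Burnside semigroup on $\{a,b\}$ satisfying $x^2=x^{2+m}$. Let $t$ be a period of $\chi(F^\infty)$ corresponding to one turn around $C_3$, and put $e=t^{2m}$. Then $[e]$ is idempotent, $e$ contains $h$, and $e\preceq h$. So $[e]$ and $[h]$ lie in the same $\mathcal J$-class. The maximal subgroup at $[e]$ is the group $G$ of units of $[e]\mathcal B[e]$.

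**Corollary 11.** *The group $G$ is not finitely generated.*

*Proof.* Given $\sigma$, take $\chi(F^ru_\sigma F^r)$ with $r$ large. Trim its two periodic ends to obtain a string $y_\sigma$ that contains $f_\sigma$ and begins and ends with $e$.

By Theorem 1, $y_\sigma\preceq e$. By Lemma 3, $[y_\sigma]$ then has a right inverse in $[e]\mathcal B[e]$. Cancelling in $y_\sigma^{2+m}\sim y_\sigma^2$ gives $y_\sigma^m\sim e$. Hence $[y_\sigma]\in G$.

A frozen substring of $y_\sigma$ with signature $\sigma$ must retain, after decoding, all segments of color 1 of $u_\sigma$. There is a unique smallest interval of $y_\sigma$ that does so, and it lies in $f_\sigma$. Therefore $N_\sigma(y_\sigma)=1$.

Suppose that $G$ is finitely generated. Its exponent divides $m$, so it is also finitely generated as a semigroup. Represent each generator by a string that begins with $e$. In every product of these strings, $h$ occurs with bounded gaps. No frozen string contains $h$, so the frozen substrings of all such products have bounded length. For long $\sigma$, the count $N_\sigma$ is therefore zero on every product. By Lemma 10, no product is equivalent to $y_\sigma$, a contradiction. ∎

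By do Lago's theorem that maximal subgroups of $\mathcal B$ are free Burnside groups of exponent $m$ [7], $G$ is such a group of infinite rank. In particular, the two-generated semigroup satisfying $x^2=x^4$ has an infinite subgroup.

## V. Conclusion

We showed that, for every $m\ge2$, the identity $x^2=x^{2+m}$ has a non-regular class over two letters. The same class has infinitely many $\mathcal J$-classes above it, and its $\mathcal J$-class contains a maximal subgroup of infinite rank. Together with the results for $n\ge3$, this decides the regularity conjecture for all $n\ge2$ and $m\ge1$ except $(n,m)=(2,1)$.

Our construction stores information in run lengths modulo $m$, so it says nothing about that remaining case. We also leave open whether the word problem for $x^2=x^{2+m}$ is decidable. Theorem 3 shows that, for $m\ge2$, it cannot be solved by building a finite automaton for each class, as is done for $n\ge3$.

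## References

[1] S. Jain, F. Farnoud (Hassanzadeh) and J. Bruck, "Capacity and expressiveness of genomic tandem duplication," arXiv:1509.06029, 2015.

[2] J. Brzozowski, "Open problems about regular languages," in *Formal Language Theory: Perspectives and Open Problems*, Academic Press, 1980, pp. 23–47.

[3] A. de Luca and S. Varricchio, "On non-counting regular classes," in *Proc. ICALP*, LNCS 443, 1990, pp. 74–87.

[4] J. McCammond, "The solution to the word problem for the relatively free semigroups satisfying $T^a=T^{a+b}$ with $a\ge6$," *Int. J. Algebra Comput.*, vol. 1, 1991.

[5] A. P. do Lago, "On the Burnside semigroups $x^n=x^{n+m}$," *Int. J. Algebra Comput.*, vol. 6, pp. 179–227, 1996.

[6] V. S. Guba, "The word problem for the relatively free semigroup satisfying $T^m=T^{m+n}$ with $m\ge3$," *Int. J. Algebra Comput.*, vol. 3, pp. 335–347, 1993.

[7] A. P. do Lago, "Maximal groups in free Burnside semigroups," in *Proc. LATIN*, Springer, 1998, doi:10.1007/BFb0054311.

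[8] A. P. do Lago and I. Simon, "Free Burnside semigroups," *RAIRO Theor. Inform. Appl.*, vol. 35, pp. 579–595, 2001.

[9] A. N. Plyushchenko and A. M. Shur, "Almost overlap-free words and the word problem for the free Burnside semigroup satisfying $x^2=x^3$," arXiv:1102.4315, 2011.

[10] S. I. Adian, *The Burnside Problem and Identities in Groups*, Springer, 1979.

[11] "The free Burnside groups of odd exponent III. Exponents at least 377: an outline of the proof," arXiv:2612.16724, 2026.

[12] A. Thue, "Über unendliche Zeichenreihen," *Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.*, no. 7, pp. 1–22, 1906.

[13] A. Ehrenfeucht and G. Rozenberg, "On regularity of languages generated by copying systems," *Discrete Appl. Math.*, vol. 8, pp. 313–317, 1984.
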